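\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\Fq{\mathbb{F}_q}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\OO{\mathbb{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\e{\mathbf{e}}

\begin{document}
\title{Quantum recognition of trace functions of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given superposition access to the trace function of an $\ell$-adic sheaf of bounded complexity on the line over $\Fq$, we compute the rank and the Artin conductor of the sheaf in time polynomial in $\log q$. The monodromy may be infinite and the ramification wild. The same algorithm detects whether an arbitrary function correlates with a trace function and lists the conductors that occur. It also produces the state of the trace function over extensions of $\Fq$, where no queries are allowed.
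\end{abstract}

\section{Introduction}

\subsection{Can a trace function be recognized?}

Let $\Fq$ be a finite field of characteristic $p$ and put $F=\Fq(T)$. Fix a prime $\ell\neq p$, an isomorphism $\overline{\mathbb{Q}}_\ell\simeq\C$ and a non-trivial additive character $\psi_0$ of $\Fq$. By a {\it sheaf} of rank $r$ we mean a continuous $r$-dimensional $\ell$-adic representation $\sigma$ of the absolute Galois group of $F$ which is unramified almost everywhere, is geometrically irreducible, and has determinant of finite order. Its {\it conductor} $N_\sigma$ is the effective divisor on $\mathbb{P}^1$ whose multiplicities are the local Artin conductors. Its {\it trace function} $t_\sigma:\Fq\to\C$ sends $x$ to the trace of Frobenius on the inertia invariants at $T=x$.

By \cite{L} a sheaf is pure of weight zero and $|t_\sigma|\leq r$. Conversely, a geometrically irreducible representation of weight zero becomes a sheaf after a twist, which multiplies its trace function by a constant of modulus one. Examples are characters of polynomials, normalized Kloosterman sums, and normalized Frobenius traces in a non-isotrivial pencil of elliptic curves.

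Trace functions pass many statistical tests for randomness. Over a prime field, for instance, their Gowers norms are as small as those of a random function unless they are polynomial phases \cite{FKM2}. We ask whether an efficient algorithm can nevertheless recognize them and locate their ramification.

Throughout, the rank is at most $r$ and the conductor has degree at most $d$, where $r,d\geq1$ are fixed. The constants $c,C>0$ and all implied constants depend only on $r$ and $d$, and $q$ is large in terms of $r$ and $d$. {\it Efficient} means in quantum time $(\log q)^{O(1)}$. The input consists of copies of the state
$$|t_\sigma\rangle=\|t_\sigma\|^{-1}\sum_{x\in\Fq}t_\sigma(x)\,|x\rangle .$$
One copy costs $O(1)$ superposition queries to the values of $t_\sigma$, on average.

The question has been studied for the Legendre symbol $\chi$ of a monic squarefree polynomial $Q$. Here the rank is one and the finite part of the conductor is the divisor of zeros of $Q$.

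\begin{theorem}\label{known}
Suppose that $q$ is an odd prime and that $x\mapsto\chi(Q(x))$ is given by a quantum oracle.
\begin{enumerate}[(i)]
\item {\rm (van Dam, Hallgren and Ip \cite{DHI})} If $\deg Q=1$, then $Q$ can be found efficiently.
\item {\rm (Russell and Shparlinski \cite{RS})} In any fixed degree, $O(\deg Q)$ queries determine $Q$.
\end{enumerate}
\end{theorem}

Part (ii) does not come with an efficient measurement, and \cite{CvD} records the existence of an efficient algorithm as an open problem. The recent preprint \cite[\S10.20.2]{Se} treats degree two in time $2^{O(\sqrt{\log q})}$. The classical algorithms take time a power of $q$; see \cite{RS,KKK}, and \cite{Ko} for an algorithm which corrects a constant fraction of errors. We know of no published efficient algorithm for sheaves of higher rank. Our first result covers all sheaves.

\begin{theorem}\label{exact}
Let $\sigma$ be an unknown sheaf of rank at most $r$ with $\deg N_\sigma\leq d$. From $O(1)$ copies of $|t_\sigma\rangle$ one can efficiently compute the rank and the conductor of $\sigma$, with probability at least $0.99$.
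\end{theorem}

The algorithm is not told of any family to which $\sigma$ belongs, and there is no condition on $p$.

\subsection{The conductor as a period}

Write the $L$-function of $\sigma$ as $\sum_D\lambda(D)q^{-s\deg D}$, where $D$ runs over the effective divisors. The trace function gives $\lambda(D)$ when $D$ is a sum of $k$ distinct points of $\Fq$. Such divisors form a proportion about $1/k!$ of all divisors of degree $k$, and this does not tend to zero with $q$. Thus $k$ copies of $|t_\sigma\rangle$ yield a state whose overlap with $\sum_D\lambda(D)|D\rangle$ is bounded below.

In rank one, $\lambda$ is a function of a binary form of degree $k$ which is periodic modulo the conductor, and Fourier sampling finds the period. In higher rank $\lambda$ has no such period. The period reappears on the sections of a vector bundle of rank $r$, because the newform attached to $\sigma$ depends on a section only through its restriction to $N_\sigma$. We reach these bundles one rank at a time:
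$$(M_1,s_1)\longrightarrow(M_1,\xi_1)\simeq(M_2,s_2)\longrightarrow\cdots\simeq(M_r,s_r)\longrightarrow(M_r,\xi_r).$$
Here $M_j$ has rank $j$, $s_j$ is a section, and $\xi_j$ is a linear form on the sections. Each arrow is a Fourier transform, and each identification reads $\xi_j$ as an extension class.

This chain is the Fourier expansion of Piatetski-Shapiro and Shalika \cite{Sha}, in the geometric form due to Drinfeld \cite{Dr} and Laumon \cite{La}; see also \cite{FGKV}. The last arrow is period finding, which \cite{DHI} applies in a similar way to characters of unknown modulus. Our contribution is to run the chain as a quantum circuit on split divisors, and to estimate its output on an arbitrary input.

\subsection{Main result}

\begin{definition}
The {\it correlation} of a unit vector $u\in\C^{\Fq}$ with a sheaf $\sigma$ is $q^{-1/2}|\langle u,t_\sigma\rangle|$. Let $\rho_N(u)$ be the largest correlation with a sheaf of rank $r$ and conductor $N$, or zero if there is none. Let $\rho_{\leq N}(u)$ be the largest correlation with a sheaf of rank at most $r$ and conductor $\leq N$.
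\end{definition}

\begin{theorem}\label{main}
Put $k=5(r+1)(2r^3+rd+1)$. There is an efficient algorithm which takes $k$ copies of any unit vector $u\in\C^{\Fq}$, and either fails or returns an effective divisor of degree at most $d$. For each such divisor $N$, the probability $\Pr(N)$ of returning it satisfies:
\begin{enumerate}[(i)]
\item $\Pr(N)\geq c\,\rho_N(u)^{2k}$, provided that $\rho_N(u)\geq Cq^{-1/2}$;
\item $\Pr(N)\leq C\left(\rho_{\leq N}(u)^2+\|u\|_\infty^2\right)$.
\end{enumerate}
\end{theorem}

One consequence is an analogue for trace functions of the theorem of Goldreich and Levin \cite{GL} on large Fourier coefficients.

\begin{theorem}\label{list}
Let $h:\Fq\to\C$ be any function of modulus one, given by a phase oracle, and put $u=q^{-1/2}h$. Let $0<\varepsilon\leq1$ with $\varepsilon^k\geq Cq^{-1/2}$. In time $\varepsilon^{-4k}(\log q)^{O(1)}$ one can compute a list of $O(\varepsilon^{-2k})$ divisors which, with probability at least $0.99$, has the following properties:
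\begin{enumerate}[(i)]
\item it contains every $N$ of degree at most $d$ with $\rho_N(u)\geq\varepsilon$;
\item each of its members has degree at most $d$ and satisfies $\rho_{\leq N}(u)\geq c\,\varepsilon^k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our lower bound loses at least a factor $k!$, so the algorithms are not shown to be polynomial in $r$ and $d$. They use superposition queries, and say nothing about security against classical queries. They return invariants of the sheaf, and not a program which evaluates its trace function.
\end{remark}

\subsection{Application to signs of Frobenius traces}

For $r=1$, Theorem \ref{exact} makes Theorem \ref{known}(ii) efficient in every fixed degree. In rank two, one bit of each value is still enough.

\begin{theorem}\label{signs}
Let $\sigma$ be an unknown sheaf of rank two with trivial determinant and $\deg N_\sigma\leq d$, whose geometric monodromy is Zariski dense in $\mathrm{SL}_2$. From $O(1)$ quantum queries to the sign of $t_\sigma$ one can efficiently compute $N_\sigma$, with probability at least $0.99$.
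\end{theorem}

The sign of zero may be chosen arbitrarily. The hypothesis on the monodromy holds for non-isotrivial elliptic curves $E$ over $F$ \cite[3.5.5]{De}. So the conductor of a hidden $E$ can be read from the signs of $q+1-|E_x(\Fq)|$. It also holds for the pull-back of the Kloosterman sheaf by a non-constant polynomial \cite[11.1]{Ka1}. That sheaf has conductor exponent one at $0$ and is unramified at the other finite places. Hence a hidden monic squarefree polynomial $Q$ of bounded degree can be recovered from the signs of
$$\sum_{y\in\Fq^\times}\psi_0\bigl(y+Q(x)/y\bigr).$$

\subsection{Plan of the paper}

Section \ref{background} collects the facts on automorphic forms that we use. Section \ref{algorithm} constructs the algorithm, and section \ref{proof} proves Theorems \ref{exact} to \ref{signs}. In section \ref{further} we pass to extensions of $\Fq$ and compute finer invariants of the wild ramification.

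\section{Background on automorphic forms over $\Fq(T)$}\label{background}

\subsection{Adeles and vector bundles}

Let $\A$ be the ring of adeles of $F$ and $\OO$ the subring of integral adeles. Put $G_j=\mathrm{GL}_j$ and $\e_j=(0,\dots,0,1)$, and let $P_j\subset G_j$ consist of the matrices with last row $\e_j$. For a divisor $D$ let $z_D=\prod_v\varpi_v^{\mathrm{ord}_vD}$, where the $\varpi_v$ are uniformizers. Compact adelic quotients are given volume one.

To $g\in G_j(\A)$ we attach the vector bundle $M_g$ on $\mathbb{P}^1$ whose sections near $v$ are the row vectors $s\in F^j$ with $sg_v$ integral. Every bundle arises in this way, and is isomorphic to a sum $\bigoplus\cO(a_i)$.

For an effective divisor $N$ put $K_1(N)=\{g\in G_r(\OO):\e_rg\equiv\e_r \bmod N\}$. The set
$$X_N=G_r(F)\backslash G_r(\A)/K_1(N)$$
classifies bundles $M$ of rank $r$ with a nowhere vanishing section $\eta$ of $M|_N$, through $g\mapsto(M_g,\e_rg^{-1})$. The Haar measure for which $K_1(N)$ has volume one gives the point $(M,\eta)$ the mass $1/|\Aut(M,\eta)|$.

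Let $\psi$ be the character of $F\backslash\A$ obtained by applying $\psi_0$ to the sum of the residues of $a\,dT$. The annihilator of $\OO$ is $\mathfrak d\OO$, where $\mathfrak d=\varpi_\infty^2$. Put $\Delta=\mathrm{diag}(\mathfrak d^{r-1},\dots,\mathfrak d,1)$ and let $U$ be the upper unitriangular subgroup of $G_r$. For a function $\varphi$ on $X_N$ define
$$W_\varphi(g)=\int_{U(F)\backslash U(\A)}\varphi(n\Delta g)\,\psi(-n_{12}-\dots-n_{r-1,r})\,dn .$$
Because of the factor $\Delta$, this is a Whittaker function for a character which is unramified at every place. We write $a_D=\mathrm{diag}(z_D,1,\dots,1)$.

\subsection{Sheaves and newforms}\label{newforms}

Let $\sigma$ be a sheaf of rank $r$ and conductor $N$. By \cite[VI.9, VI.10]{L} there is a unitary cuspidal representation $\Pi$ of $G_r(\A)$, tempered at every place, with the same local $L$- and $\epsilon$-factors. Conversely, every unitary cuspidal representation comes from an irreducible Galois representation with determinant of finite order, up to a twist by $z^{\deg\det}$ with $|z|=1$. If that Galois representation is geometrically reducible, then it is induced from a constant field extension, and its traces at the unramified places of degree one vanish.

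By \cite{JPSS,Ma} the vectors of $\Pi$ fixed by $K_1(N)$ form a line, and $\Pi$ has a non-zero vector fixed by $K_1(N')$ only if $N'\geq N$. Let $\varphi_\sigma$ be the vector on this line with $W_{\varphi_\sigma}(1)=1$.

The values of $W_{\varphi_\sigma}$ on the torus are given by Shintani's formula \cite{Shi}, and by \cite{Ma,Mi} at the ramified places. For effective divisors $Z=(Z_1,\dots,Z_{r-1})$, with $z_i=z_{Z_i}$, one has
\begin{equation}\label{shintani}
W_{\varphi_\sigma}\bigl(\mathrm{diag}(z_1\cdots z_{r-1},\,z_2\cdots z_{r-1},\dots,z_{r-1},1)\bigr)
=q^{-\frac12\sum_i i(r-i)\deg Z_i}A(Z).
\end{equation}
Here $A(Z)$ is a product of Schur polynomials in the inverse roots of the local $L$-factors. These roots have modulus at most one, so
\begin{equation}\label{ramanujan}
|A(Z)|\leq r^{\sum_i i\deg Z_i}.
\end{equation}
Moreover $A(D,0,\dots,0)=\lambda(D)$. The function $\lambda$ is multiplicative, and $\lambda(x)=t_\sigma(x)$ for $x\in\Fq$.

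Geometrically isomorphic sheaves are twists of each other by a character of the Galois group of $\Fq$. They have the same conductor and proportional trace functions. For sheaves of bounded rank and conductor degree, Deligne's theorem \cite{De} gives (see \cite{FKM1})
\begin{equation}\label{ortho}
\|t_\sigma\|^2=q+O(q^{1/2}),\qquad\langle t_\sigma,t_{\sigma'}\rangle=O(q^{1/2}),
\end{equation}
the latter when $\sigma$ and $\sigma'$ are not geometrically isomorphic.

\subsection{Hecke operators}

For $x\in\Fq$ outside $N$, let $T_x$ be $q^{-(r-1)/2}$ times the Hecke operator of the double coset of $a_x$. These are commuting normal operators on $L^2(X_N)$.

The double coset is a union of cosets represented by $n\,\mathrm{diag}(1,\dots,\varpi_x,\dots,1)$, with $n$ integral and unitriangular. There are $q^{r-i}$ of them with $\varpi_x$ in position $i$. For $i>1$ the diagonal matrix is not dominant, so a spherical Whittaker function vanishes on it. Therefore, if $D$ is a sum of $k$ distinct points of $\Fq$ outside $N$ and $T_D=\prod_{x\in D}T_x$, then
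\begin{equation}\label{hecke}
W_{T_D\varphi}(1)=q^{(r-1)k/2}\,W_\varphi(a_D).
\end{equation}

\begin{lemma}\label{spectral}
For $\varphi\in L^2(X_N)$ there is a complex measure $\mu$, of total variation at most $q^{r^3}\|\varphi\|$, such that for all $D$ as above
$$W_{T_D\varphi}(1)=\int\prod_{x\in D}t(x)\,d\mu(t).$$
It is carried by sums of at most $r$ functions $z\,t_{\sigma'}$, where $|z|=1$ and $\sigma'$ is a sheaf of rank at most $r$ and conductor $\leq N$.

Suppose moreover that $\sigma$ has rank $r$ and conductor $N$, and that $\varphi$ is orthogonal to $\varphi_\sigma$ on the bundles of each degree. Then the $\sigma'$ geometrically isomorphic to $\sigma$ may be omitted.
\end{lemma}

\begin{proof}
The bundle $M_{n\Delta}$ has a filtration with quotients $\cO,\cO(2),\dots,\cO(2r-2)$. It therefore has at most $q^{2r^3}$ automorphisms, and the linear form $\omega:\varphi\mapsto W_\varphi(1)$ has norm at most $q^{r^3}$. The spectral theorem for the $T_x$ now gives $\mu$ and the bound on its variation.

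By the spectral decomposition \cite[Chapter VI]{MW2}, $L^2(X_N)$ is an orthogonal sum of Hecke stable spaces of wave packets. Each is built from the representations induced from the twists of one discrete representation $\Pi_1\otimes\dots\otimes\Pi_m$ of a Levi subgroup, the case $m=1$ being allowed. If some $\Pi_i$ is not cuspidal, then by \cite{MW1} it is not generic. The corresponding Eisenstein series then have no Whittaker coefficient, and $\omega$ vanishes on that space.

If all $\Pi_i$ are cuspidal, the induced representation is irreducible and generic, and its conductor is the sum of those of the $\Pi_i$. This sum is $\leq N$, because there is a vector fixed by $K_1(N)$. The eigenvalue of $T_x$ is the sum of the eigenvalues for the twisted $\Pi_i$. Section \ref{newforms} gives the stated support.

Finally, by multiplicity one \cite{Sha} and the uniqueness of the newform, the space belonging to $\sigma$ consists of the products of $\varphi_\sigma$ with functions of the degree. Under the last hypothesis $\varphi$ has no component in it.
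\end{proof}

\section{The algorithm}\label{algorithm}

Put $\beta=2r^3+rd$ and $k=(r+1)b$, where $b\geq5(\beta+1)$ is a fixed integer. Theorem \ref{main} uses the smallest value of $b$. Put also $\kappa=1^2+\dots+(r-1)^2$.

\subsection{Lowering the rank}

A {\it pair} $(M,s)$ is a bundle with a global section. It is {\it primitive} if $s$ vanishes nowhere. Functions on pairs are assumed invariant under isomorphism, and are given the norm
$$\|f\|^2=\sum_{(M,s)}\frac{|f(M,s)|^2}{|\Aut(M,s)|}=\sum_M\frac1{|\Aut M|}\sum_{s\in H^0(M)}|f(M,s)|^2 .$$

Let $M$ have rank $j$. By Serre duality, a linear form $\xi$ on $H^0(M)$ is the class of an extension
\begin{equation}\label{extension}
0\to\cO\xrightarrow{s_\xi}M_\xi\to M(2)\to0 .
\end{equation}
Every primitive pair of rank $j+1$ is of the form $(M_\xi,s_\xi)$. For a function $f$ on these pairs define
$$Rf(M,s)=\frac1{|H^0(M)|}\sum_\xi f(M_\xi,s_\xi)\,\psi_0(-\xi(s)).$$

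\begin{lemma}\label{down}
\begin{enumerate}[(i)]
\item If $f$ is supported in degree $m+2j$, then $\|f\|^2=q^{m+j}\|Rf\|^2$.
\item View $f$ as the function $g\mapsto f(M_g,\e_{j+1})$ on $P_{j+1}(\A)$. If $g\in G_j(\A)$ has integral last row, then
$$Rf(M_g,\e_j)=\int_{(F\backslash\A)^j}f\begin{pmatrix}\mathfrak dg&y\\0&1\end{pmatrix}\psi(-y_j)\,dy .$$
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphisms of the extension (\ref{extension}) form the group $\Hom(M(2),\cO)$, which is dual to $H^1(M)$. Hence
$$\|f\|^2=\sum_{\deg M=m}\frac1{|\Aut M|\,|H^1(M)|}\sum_\xi|f(M_\xi,s_\xi)|^2 .$$
Part (i) follows from Parseval's identity and $h^0(M)-h^1(M)=m+j$.

The matrix in (ii) defines an extension of $M_g(2)$ by $\cO$. Its class is the image of the column vector $y$ in $\A^j/(F^j+\mathfrak dg\OO^j)$, and $\psi(sy)$ identifies this group with the dual of $H^0(M_g)$. This is the Serre pairing up to sign, and the sign is immaterial since $(M,s)\simeq(M,-s)$.
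\end{proof}

Let $H_1$ be the space of functions on pairs $(\cO(k),s)$ with $s\neq0$. It is the $\ell^2$-space of the effective divisors of degree $k$. For $j\geq2$ let $H_j$ be the Hilbert space of functions on primitive pairs of rank $j$ and degree $k+j(j-1)$. By Lemma \ref{down}(i), applying $q^{(k+j^2)/2}R$ and then restricting defines a contraction $B_j:H_{j+1}\to H_j$.

Let $H\supset H_r$ be the Hilbert space of functions on all pairs of rank $r$ and degree $k+r(r-1)$. Restriction to $H_r$ followed by $B_1\cdots B_{r-1}$ is a contraction
$$B:H\to H_1 .$$

For a function $\varphi$ on $X_N$ and a pair as in the definition of $H$, put $f_\varphi(M,s)=\varphi(M,s|_N)$ if $s$ has no zero on $N$, and $f_\varphi(M,s)=0$ otherwise. On $P_r(\A)$, in the relevant degree, $f_\varphi$ agrees with $\varphi$. Applying Lemma \ref{down}(ii) $r-1$ times gives
\begin{equation}\label{BW}
Bf_\varphi(D)=q^{((r-1)k+\kappa)/2}\,W_\varphi(a_D),
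\end{equation}
where for $r=1$ we assume that $D$ is prime to $N$. For a sheaf $\sigma$ of rank $r$ and conductor $N$ we obtain from (\ref{shintani})
\begin{equation}\label{Blambda}
Bf_{\varphi_\sigma}=q^{\kappa/2}\lambda .
\end{equation}
This holds for all $D$ when $r=1$ as well, since both sides then vanish if $D$ meets $N$.

\subsection{Raising the rank by a circuit}

Call a bundle $\bigoplus\cO(a_i)$ {\it nef} if all $a_i\geq0$. In the ranks and degrees under consideration there are $O(1)$ nef bundles, and their sections are tuples of binary forms of bounded degree. We store a function supported on nef bundles as the vector
$$\sum_M\sum_{s\in H^0(M)}|\Aut M|^{-1/2}f(M,s)\,|M,s\rangle,$$
which has norm $\|f\|$.

The circuits below use reversible arithmetic, uniform superpositions, Fourier transforms over $\Fq$ (see \cite{DHI}), and randomized factorization of polynomials. Each can be performed efficiently with error $q^{-2k}$. An error of this size affects none of our estimates, and we ignore it.

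\begin{lemma}\label{up}
On functions supported on nef bundles, $B_j^*$ is an isometry which can be applied and inverted efficiently. Its values are again supported on nef bundles.
\end{lemma}

\begin{proof}
If $M$ is nef, then $h^0(M)=k+j^2$ and $\Hom(M(2),\cO)=0$, and every $M_\xi$ is nef. The formula for the norm in the proof of Lemma \ref{down} shows that
$$B_j^*f(M_\xi,s_\xi)=q^{-(k+j^2)/2}\sum_sf(M,s)\,\psi_0(\xi(s)).$$
So a Fourier transform produces the amplitude $|\Aut M|^{-1/2}B_j^*f(M_\xi,s_\xi)$ on $|M,\xi\rangle$. It remains to change the encoding.

For split bundles $M$ and $M'$, consider the set $S$ of exact sequences $0\to\cO\to M'\to M(2)\to0$, stored as two matrices of binary forms. The group $\Aut M'$ acts simply transitively on the sequences with a given class $\xi$, because $\Hom(M(2),\cO)=0$. The group $\Aut M$ acts simply transitively on the sequences with a given first arrow $s'$.

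Linear algebra of bounded size computes the class of a sequence, a sequence with given $\xi$ or given $s'$ (together with the missing splitting type), and the automorphism relating two sequences. The two groups consist of block triangular matrices with invertible diagonal blocks, so their elements can be numbered efficiently.

We can therefore replace $|M,\xi\rangle$ by the uniform superposition of the sequences of class $\xi$. The amplitude of an element of $S$ is then $(|\Aut M|\,|\Aut M'|)^{-1/2}B_j^*f(M',s')$, which depends only on $s'$. Undoing the uniform superposition of the sequences with first arrow $s'$ leaves the amplitude $|\Aut M'|^{-1/2}B_j^*f(M',s')$ on $|M',s'\rangle$.
\end{proof}

\subsection{Finding the period}\label{period}

Call $M=\bigoplus\cO(a_i)$ {\it large} if all $a_i\geq2d$. For such $M$, an effective divisor $N$ of degree at most $d$ is a {\it period} of a linear form $\xi$ on $H^0(M)$ if $\xi$ vanishes on $H^0(M(-N))$. If $N$ and $N'$ are periods, so is $\min(N,N')$, because $H^1(M(-\max(N,N')))=0$. Hence there is a least period, if there is one at all. Being a period is a linear condition on the binary form defining $N$, so the least period is found by solving at most $d+1$ linear systems.

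Define $u^{(k)}\in H_1$ by $u^{(k)}(D)=\sqrt{k!}\prod_{x\in D}u(x)$ if $D$ is a sum of $k$ distinct points of $\Fq$, and by zero otherwise. The algorithm is as follows.

\begin{enumerate}
\item Test whether the $k$ registers of $u^{\otimes k}$ hold distinct points, and fail if they do not. Sort the points. The sorting permutation is in uniform superposition and can be erased. Compute the binary form with these roots, and erase the roots by factoring it. Take the uniform superposition of its non-zero multiples. The unnormalized state is now $u^{(k)}$.
\item Apply $B_1^*,\dots,B_{r-1}^*$, obtaining $B^*u^{(k)}$.
\item Apply the Fourier transform on $H^0(M)$ and measure $(M,\xi)$. Return the least period of $\xi$ if $M$ is large and $\xi$ has a period. Otherwise fail.
\end{enumerate}

Let $\cP_N\subset H$ be the space of functions which are supported on large bundles and depend only on $(M,s|_N)$. The probability of returning a divisor $\leq N$ is the squared norm of the projection of $B^*u^{(k)}$ on $\cP_N$. The probability of returning $N$ itself is the squared norm of its projection on $\cP_N^{\rm new}$, the orthogonal complement in $\cP_N$ of the spaces $\cP_{N'}$ with $N'<N$.

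\section{Proof of the main result}\label{proof}

\subsection{The lower bound}\label{lower}

Let $\sigma$ be a sheaf of rank $r$ and conductor $N$, with $\deg N\leq d$. Write $f_\sigma=f_{\varphi_\sigma}$.

\begin{lemma}\label{new}
The function $f_\sigma$ belongs to $\cP_N^{\rm new}$.
\end{lemma}

\begin{proof}
Let $M=\bigoplus\cO(a_i)$ with $a_1\geq\dots\geq a_r$, and suppose that $a_i-a_{i+1}>d$ for some $i$. Split $M=M'\oplus M''$ at this index, so that $H^1(\mathcal{H}om(M'',M')(-N))=0$. Represent a point $(M,\eta)$ of $X_N$ by $ag$, with $a$ diagonal and $g\in G_r(\OO)$. Let $V$ be the unipotent radical corresponding to $\mathcal{H}om(M'',M')$, and let $K(N)$ be the principal congruence subgroup. The vanishing of $H^1$ says that
$$V(\A)=V(F)\bigl(V(\A)\cap aK(N)a^{-1}\bigr).$$
Since $K(N)$ is normal in $G_r(\OO)$, we get $\varphi_\sigma(nag)=\varphi_\sigma(ag)$ for all $n\in V(\A)$. By cuspidality this value is zero. Thus on the support of $f_\sigma$ all gaps are at most $d$, and $a_r\geq k/r-rd\geq2d$. So $f_\sigma\in\cP_N$.

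Now let $N'<N$. For large $M$ the map $H^0(M)\to H^0(M|_N)$ is onto. It is therefore enough to show that the sum of $\varphi_\sigma(M,\eta)$, over the nowhere vanishing $\eta$ with a given restriction to $N'$, is zero. If this sum is not empty, it is a value of
$$g\mapsto\sum_{g'\in K_1(N')/K_1(N)}\varphi_\sigma(gg').$$
This vector of $\Pi$ is fixed by $K_1(N')$, hence vanishes.
\end{proof}

\begin{lemma}\label{norm}
We have $\|f_\sigma\|^2=O(q^{k+\kappa})$.
\end{lemma}

\begin{proof}
This is clear for $r=1$, so let $r\geq2$. Fix a large $M$ and a nowhere vanishing $\eta$, and choose $s=(s_1,\dots,s_r)$ at random above $\eta$. With probability $1-O(1/q)$ the form $s_1$ is non-zero, and it then has $O(1)$ zeros. Each of its zeros outside $N$ is a zero of $s_2$ with probability at most $1/q$. So at least half of the sections above $\eta$ are primitive. It suffices to bound the restriction $f$ of $f_\sigma$ to primitive pairs.

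We apply Lemma \ref{down} repeatedly. At rank $j$ the terms with $s=0$ vanish by cuspidality, since they contain an integral over the unipotent radical of type $(j,r-j)$. A pair with $s\neq0$ is the same as its divisor of zeros $Z_j$ together with the primitive pair $(M(-Z_j),s)$, and it is represented by a matrix in $z_{Z_j}P_j(\A)$. For each $Z_j$ we thus obtain a function on primitive pairs of rank $j$, to which the lemma applies again.

The process ends with the values (\ref{shintani}), for all $Z$ with $\sum_ii\deg Z_i=k$. On the branch indexed by $Z$, the bundle of rank $j$ has degree $j(j-1)+\sum_{i\leq j}i\deg Z_i$ before $Z_j$ is removed. The factors of Lemma \ref{down}(i) on this branch therefore multiply to
$$q^{\kappa+\sum_ii(r-i)\deg Z_i}.$$
Hence $\|f\|^2=q^\kappa\sum_Z|A(Z)|^2$. There are $O(q^k)$ terms, and each is $O(1)$ by (\ref{ramanujan}).
\end{proof}

The two lemmas and (\ref{Blambda}) give
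\begin{equation}\label{amplitude}
\Pr(N)^{1/2}\geq\frac{|\langle B^*u^{(k)},f_\sigma\rangle|}{\|f_\sigma\|}\geq c\,q^{-k/2}\,|\langle u^{(k)},\lambda\rangle| .
\end{equation}
The last inner product is $\sqrt{k!}$ times the $k$-th elementary symmetric function of the numbers $u(x)\overline{t_\sigma(x)}$. Their first power sum is $p_1=\langle u,t_\sigma\rangle$. Their $j$-th power sum has modulus at most $r^j$ for $j\geq2$, because $\|u\|=1$. By Newton's identities,
$$\sqrt{k!}\,\langle u^{(k)},\lambda\rangle=p_1^k+O\bigl((1+|p_1|)^{k-2}\bigr).$$
This has modulus at least $|p_1|^k/2$ once $|p_1|\geq C$. Theorem \ref{main}(i) follows.

\subsection{The upper bound}\label{upper}

The measure of Lemma \ref{spectral} may have mass a power of $q$, so a termwise estimate would be useless for constant correlations. We combine that lemma with the fact that $B$ is a contraction.

\begin{lemma}\label{tensor}
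Let $X\subset\Fq$, and let $\cT$ be a set of vectors in $\C^X$ with
$$\|\tau\|_\infty=O(q^{-1/2}),\qquad\langle\tau,\tau'\rangle=\delta_{\tau\tau'}+O(q^{-1/2}).$$
Let $\nu$ be a measure of total variation at most $q^\beta$, carried by sums $\theta$ of at most $r$ vectors $z\tau$ with $|z|=1$ and $\tau\in\cT$. Put
$$w=1_{\neq}\int\theta^{\otimes k}d\nu(\theta),$$
where $1_{\neq}$ is the indicator of the tuples with distinct entries, and assume that $\|w\|=O(1)$. Then for $\|u\|\leq1$,
$$\langle u^{\otimes k},w\rangle=O(\rho+q^{-1}),\qquad\text{where }\rho=\sup_{\tau\in\cT}|\langle u,\tau\rangle| .$$
\end{lemma}

\begin{proof}
Put $\alpha_\tau=\langle u,\tau\rangle$ and $S=\{\tau:|\alpha_\tau|\geq q^{-1/5}\}$. A subset of $\cT$ with at most $3q^{2/5}$ elements has Gram matrix of norm at most $2$, so the sum of $|\alpha_\tau|^2$ over it is at most $2$. It follows that
$$|S|\leq2q^{2/5},\qquad\sum_S|\alpha_\tau|^2\leq2,\qquad\sum_S|\alpha_\tau|\leq2q^{1/5}.$$
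Define
$$y=\sum\alpha_{\tau_0}\cdots\alpha_{\tau_r}\,\tau_0\otimes\dots\otimes\tau_r,\qquad y'=u^{\otimes(r+1)}-y,$$
where the sum is over the tuples in $S^{r+1}$ with a repeated entry. By the bound on the Gram matrix, $\|y\|^2=O(\sum_S|\alpha_\tau|^4)=O(\rho^2)$. Hence $\|u^{\otimes k}-y'^{\otimes b}\|=O(\rho)$, and it remains to bound $\langle y'^{\otimes b},w\rangle$.

Fix $\theta$ and put $\gamma_\tau=\alpha_\tau\langle\tau,\theta\rangle$. The sum of $|\gamma_\tau|$ over the $\tau\in S$ which do not occur in $\theta$ is $O(q^{-3/10})$. Comparing the terms which do occur, we find $\langle u,\theta\rangle=\sum_S\gamma_\tau+O(q^{-1/5})$. Expand the $(r+1)$-st power of this sum. The tuples with a repeated entry give $\langle y,\theta^{\otimes(r+1)}\rangle$. Any other tuple contains a vector which does not occur in $\theta$, since at most $r$ vectors occur. Therefore
\begin{equation}\label{packet}
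\langle y',\theta^{\otimes(r+1)}\rangle=O(q^{-1/5}).
\end{equation}

By inclusion and exclusion, $1_{\neq}$ is a bounded linear combination of functions $1_\pi$. Here $\pi$ is a partition of $\{1,\dots,k\}$, and $1_\pi$ is the indicator of the tuples which are constant on its blocks. Divide the $k$ indices into the $b$ packets of $y'^{\otimes b}$, and suppose that exactly $m$ packets meet a block of size at least two.

In $\langle y'^{\otimes b},1_\pi\theta^{\otimes k}\rangle$ the other $b-m$ packets split off as factors (\ref{packet}). We bound the remaining factor by the Cauchy--Schwarz inequality. A block of size $j\geq2$ contributes
$$\Bigl(\sum_x|\theta(x)|^{2j}\Bigr)^{1/2}=O(q^{-(j-1)/2})=O(q^{-j/4}),$$
and these blocks contain at least $m$ indices in all. So that factor is $O(q^{-m/4})$. Altogether $\langle y'^{\otimes b},1_{\neq}\theta^{\otimes k}\rangle=O(q^{-b/5})$. Integrating over $\theta$ gives $O(q^{\beta-b/5})=O(q^{-1})$.
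\end{proof}

We now prove Theorem \ref{main}(ii). By section \ref{period} it suffices to show, for every unit vector $f\in\cP_N$, that
\begin{equation}\label{goal}
\langle u^{(k)},Bf\rangle=O\bigl(\rho_{\leq N}(u)+\|u\|_\infty\bigr).
\end{equation}
Let $X$ be the set of points of $\Fq$ outside $N$. Replacing $u$ by its restriction to $X$ changes $u^{(k)}$ by $O(\|u\|_\infty)$ and every correlation by $O(q^{-1/2})$. As $\|u\|_\infty\geq q^{-1/2}$ for the original $u$, we may make this replacement.

The values of $f$ on the sections with no zero on $N$ define a finitely supported function $\varphi$ on $X_N$, concentrated in one degree. For large $M$ each $\eta$ has $q^{k+r^2-r\deg N}$ preimages, so $\|\varphi\|^2\leq q^{rd-k}$. If $D$ is a sum of $k$ distinct points of $X$, then (\ref{BW}), (\ref{hecke}) and Lemma \ref{spectral} give
$$Bf(D)=q^{\kappa/2}\,W_{T_D\varphi}(1)=q^{(k+\kappa)/2}\int\prod_{x\in D}\frac{t(x)}{\sqrt q}\,d\mu(t).$$
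The measure $q^{(k+\kappa)/2}\mu$ has total variation at most $q^{\kappa/2+r^3+rd/2}\leq q^\beta$.

Define $w(x_1,\dots,x_k)=Bf(x_1+\dots+x_k)$ for distinct points of $X$, the sum being a divisor, and $w=0$ elsewhere. Then $\|w\|\leq\sqrt{k!}$, because $B$ is a contraction, and $\langle u^{\otimes k},w\rangle=\sqrt{k!}\,\langle u^{(k)},Bf\rangle$. Let $\cT$ consist of the vectors $q^{-1/2}t_{\sigma'}|_X$, one for each geometric isomorphism class of sheaves of rank at most $r$ and conductor $\leq N$. By (\ref{ortho}), Lemma \ref{tensor} applies and gives (\ref{goal}). Theorem \ref{main} is proved. \hfill$\square$

\subsection{Proof of Theorems \ref{exact}, \ref{list} and \ref{signs}}

For Theorem \ref{exact}, let $r_0$ be the rank of $\sigma$ and take $u=|t_\sigma\rangle$. For each $j\leq r$, run the algorithm for rank $j$ a large but bounded number of times, and record the outcomes $(j,N)$. By Theorem \ref{main}(i), the outcome $(r_0,N_\sigma)$ occurs at least twice with probability at least $0.995$.

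Call $(j,N)$ bad if $j<r_0$ or $N\not\geq N_\sigma$. By (\ref{ortho}) and Theorem \ref{main}(ii), each bad outcome has probability $O(1/q)$ in one run. Hence the probability that some bad outcome occurs twice is $O(1/q)$. Among the repeated outcomes, return the one with $j+\deg N$ minimal. \hfill$\square$

\medskip
For Theorem \ref{list}, put $\delta=c\,\varepsilon^{2k}$, with $c$ as in Theorem \ref{main}(i). After $n$ runs, the expected squared $\ell^2$-distance between the empirical and the true distribution is at most $1/n$. So with probability $0.99$, $O(\delta^{-2})$ runs estimate every $\Pr(N)$ to within $\delta/4$. List the divisors of empirical frequency at least $3\delta/4$. Part (i) follows from Theorem \ref{main}(i). A listed divisor has $\Pr(N)\geq\delta/2$, and part (ii) follows from Theorem \ref{main}(ii) since $\|u\|_\infty^2=1/q$. \hfill$\square$

\medskip
For Theorem \ref{signs}, let $h$ be the sign of $t_\sigma$. Since $|t_\sigma|\geq t_\sigma^2/2$, the correlation of $q^{-1/2}h$ with $\sigma$ is at least $1/3$. Apply Theorem \ref{list} with $r=2$ and $\varepsilon=1/3$. The list contains $N_\sigma$. Each of its members is $\geq N_{\sigma'}$ for a sheaf $\sigma'$ of rank at most two whose correlation is at least a fixed $\delta'>0$.

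Approximate the sign function to within $\delta'/2$, in $L^2$ of the Sato--Tate measure, by a fixed finite combination of characters of odd symmetric powers. Each $\mathrm{Sym}^j\sigma$ is a sheaf, of conductor bounded in terms of $j$ and $d$. By (\ref{ortho}) the values of $t_\sigma$ equidistribute for this measure as $q\to\infty$, uniformly in $\sigma$. So the approximation holds in mean square on $\Fq$, up to $o(1)$. By (\ref{ortho}) again, $\sigma'$ is geometrically isomorphic to an odd symmetric power of $\sigma$, and for reasons of rank to $\sigma$ itself. Thus $N_\sigma$ is the least member of the list. \hfill$\square$

\section{Extensions of $\Fq$ and wild ramification}\label{further}

Running the circuit backwards supplies the values of $\lambda$ which were absent from the input. Let $t_{\sigma,n}$ denote the trace function of $\sigma$ over $\mathbb{F}_{q^n}$. In this section constants may also depend on $n$.

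\begin{proposition}\label{basechange}
Fix $n\geq2$, and let $\sigma$ be as in Theorem \ref{exact}. From $O(1)$ copies of $|t_\sigma\rangle$ one can efficiently prepare, with probability at least $0.9$, a state within $O(q^{-1/2})$ of $|t_{\sigma,n}\rangle$ up to a phase.
\end{proposition}

\begin{proof}
By Theorem \ref{exact} we may assume that the rank $r$ and the conductor $N$ are known. Choose $b$ so that also $k>2n$, and take $u=|t_\sigma\rangle$.

Let $f\in\cP_N$ be a unit vector orthogonal to $f_\sigma$. The function $\varphi$ attached to it in section \ref{upper} satisfies the last hypothesis of Lemma \ref{spectral}. We may therefore remove $\sigma$ from $\cT$, and (\ref{ortho}) gives $\langle B^*u^{(k)},f\rangle=O(q^{-1/2})$. Together with (\ref{amplitude}), this shows that the projection of $B^*u^{(k)}$ on $\cP_N$ is
$$\alpha f_\sigma/\|f_\sigma\|+O(q^{-1/2}),\qquad|\alpha|\geq c .$$
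This projection is performed by testing, between two Fourier transforms, whether $M$ is large and $N$ is a period.

Next apply $B$, by inverting the circuits of Lemma \ref{up}. At each stage we test that the pair lies in the set defining $H_j$ and, for $j\geq2$, that its quotient is $M(2)$ with $M$ nef. By (\ref{Blambda}) the image of $f_\sigma/\|f_\sigma\|$ is a multiple of $\lambda$. Its norm is at least $|\alpha|$, as one sees by pairing with $u^{(k)}$. So all tests succeed with probability bounded below, and they leave the state $\lambda/\|\lambda\|+O(q^{-1/2})$.

Finally, test whether $D$ is the sum of a place $v$ of degree $n$ and a place $v'$ of degree $k-n$. We have $\|\lambda\|^2=O(q^k)$, while $\sum_{\deg v=m}|\lambda(v)|^2\sim q^m/m$ by (\ref{ortho}) over $\mathbb{F}_{q^m}$. So this test also succeeds with probability bounded below. Since $\lambda(v+v')=\lambda(v)\lambda(v')$, factoring $D$ gives a product state. Keep the first factor, and replace $|v\rangle$ by the uniform superposition of its $n$ roots. At such a root $t_{\sigma,n}$ takes the value $\lambda(v)$. The elements of proper subfields carry a part of $|t_{\sigma,n}\rangle$ of norm $O(q^{-1/2})$. Repeating a bounded number of times, until all tests succeed, completes the proof.
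\end{proof}

Failures of the tests are detected, and the error in Theorem \ref{exact} can be reduced by repetition. So $0.9$ may be replaced by any constant less than one.

We use this to go beyond the conductor. Suppose that $p$ is large in terms of $r$ and $d$, and let $\sigma_1$ be the pull-back of $\sigma$ by $T=y^{r!}$. On the wild inertia group at infinity, $\sigma_1$ is a sum of Artin--Schreier characters $\mathcal{L}(\gamma)$, where the $\gamma\in y\overline{\mathbb{F}}_q[y]$ have bounded degree (cf.\ \cite[Chapter 1]{Ka1}). We call these polynomials the {\it exponents} of $\sigma$ at infinity. Any other singular point can be moved to infinity after a bounded extension of $\Fq$.

\begin{proposition}\label{wild}
Suppose moreover that $\sigma$ has rank at least two and stays irreducible on every open subgroup of the geometric Galois group. From $O(1)$ copies of $|t_\sigma\rangle$ one can efficiently compute a list of $O(1)$ polynomials which contains all the exponents, with probability at least $0.9$.
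\end{proposition}

\begin{proof}
Frobenius permutes the exponents, so they are defined over a bounded extension of $\Fq$. By Proposition \ref{basechange} we may work over an extension of bounded and sufficiently divisible degree. We find the coefficients of an exponent $\gamma$ from the top down, keeping $O(1)$ candidates at each step. Let $\gamma_{>m}$ be the part of degree greater than $m$, and let $a$ be the coefficient of $y^m$.

Let $\sigma_2$ be the direct image of $\sigma_1\otimes\mathcal{L}(-\gamma_{>m})$ under $z=y^m$. It is induced from an irreducible representation along a cyclic cover. Geometrically it is therefore a sum of at most $m$ distinct irreducible constituents, each of rank at least two. They are defined over our extension. The twist $\sigma_2\otimes\mathcal{L}(-az)$ has a slope less than one at infinity, because $\gamma-\gamma_{>m}-ay^m$ has degree less than $m$.

The normalized Fourier transforms of the constituents, with kernel $\psi_0(-xz)$, are again distinct, geometrically irreducible and of weight zero \cite[Chapter 8]{Ka1}. Their ranks and conductors are bounded \cite[Proposition 8.2]{FKM3}. Such a transform is unramified at $x$ exactly when the twist by $\mathcal{L}(-xz)$ has all its slopes at infinity at least one \cite[8.5.8]{Ka1}. So one of the transforms is ramified at $a$.

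On states, multiplication by an additive character and the Fourier transform are efficient unitary operators. Up to bounded factors and away from $0$, pull-back by a power map replaces a point by the uniform superposition of its preimages, and direct image is the adjoint operation. Hence, with probability bounded below, we can prepare the state of the sum of the transforms, up to $O(q^{-1/2})$. By (\ref{ortho}) its correlation with each transform is bounded below. Run the algorithm of Theorem \ref{main} a bounded number of times for each possible rank. With probability as close to one as we wish, $a$ lies in the support of one of the divisors returned.
\end{proof}

\begin{remark}
Consider the sums $\sum_y\psi_0(y^3+Q(x)y)$, for a hidden non-constant polynomial $Q$ of bounded degree. For large $p$ they come from a sheaf of rank two with geometric monodromy $\mathrm{SL}_2$ \cite{Ka2}. It is unramified on the affine line, so its conductor does not reveal $Q$. Its exponents are the terms of positive degree of $\pm\sqrt{-4Q(y^2)^3/27}$, and they determine $Q$ up to a cube root of unity. Proposition \ref{wild} therefore gives a list of bounded length containing $Q$.
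\end{remark}

\end{document}
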